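\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{\Delta}
\newcommand{\Tr}{\operatorname{Tr}}

\title{\bf A Character on the Martin Boundary\\ of the Dual of Quantum SU(2)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Neshveyev and Tuset that the
Martin boundary of the dual of $SU_q(2)$, with its actions of the
quantum group and of the dual, is the standard Podle\'s sphere. The
highest weight vectors are approximate eigenvectors of the Martin
kernel. They therefore define a character of the boundary, and the
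orbit map of this character is the required isomorphism. The argument
works for all $0<|q|<1$. It needs no formulas for Clebsch--Gordan
coefficients, no auxiliary model of the boundary, and no knowledge of
the Poisson boundary, which we obtain as a consequence.
\end{abstract}

\section*{Introduction}

The Martin boundary of a transient random walk records how its Green
kernel behaves at infinity. Biane \cite{B} carried this idea over to
the dual of $SU(2)$ and found a $2$-sphere. Izumi \cite{I} then defined
Poisson boundaries of discrete quantum groups, and showed that for the
dual of $SU_q(2)$ one gets the standard quantum sphere of Podle\'s
\cite{P}. Neshveyev and Tuset \cite{NT} connected these results by
introducing the Martin boundary $A_\phi$ of a discrete quantum group
with respect to a $q$-tracial state $\phi$. Their main result
\cite[Theorem~4.1]{NT} says that for the dual of $SU_q(2)$, and for
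every generating $\phi$ with finite first moment, $A_\phi$ is
isomorphic to the Podle\'s sphere, equivariantly for both the quantum
group and its dual.

We know of two earlier routes to this theorem. Each builds a second
compactification and compares it with the Martin compactification. In
\cite{NT} it is made from the quantized enveloping algebra, and its
boundary is recognized through the classification of quantum spheres.
The comparison rests on a recurrence obtained from Clebsch--Gordan
coefficients, and the dual action requires a further computation with
$q$-binomial coefficients. Vaes and Vergnioux \cite{VVe} use instead
estimates on Jones--Wenzl projections, which apply to free orthogonal
quantum groups as well. Their boundary was identified by Vaes and
Vander Vennet \cite{VV}, who take the computation of the Poisson
boundary \cite{I,INT} as an input. It can also be described through
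Cuntz--Pimsner algebras of subproduct systems \cite{HN,BGN}.

Our proof works with the Martin compactification alone. To identify a
homogeneous space it suffices to find one point in it and consider the
orbit map, and here a point can be read off the Martin kernel. Let
$g_n$ be the Green function on the center, and let $H_n$ be the
irreducible module of highest weight $n$. The Martin kernel is encoded
by the operator that acts on the component $H_r\subset H_n\otimes H_m$
as the scalar $g_r/g_n$. Two facts determine its behavior as
$n\to\infty$. The ratio $g_{n+1}/g_n$ tends to a number $c\in(0,1)$,
and the highest weight vector of $H_n$, tensored with a vector of
weight $j$, lies almost entirely in $H_{n+j}$. This tensor is thus an
approximate eigenvector with eigenvalue $c^j$, and we get a character
of $A_\phi$. Its orbit map gives the whole Martin kernel in closed
form, after which equivariance, surjectivity and injectivity take a few
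lines each.

Several ingredients come from earlier work. Bhattacharjee, Giselsson
and Neshveyev \cite{BGN} use a character to embed Cuntz--Pimsner
algebras equivariantly into $C(G_q)$. Their analysis depends on an
asymptotic property of highest weight vectors, of which our
Lemma~\ref{weights} is a rank one version. The operator just described,
its cocycle identity, and the use of that identity for the dual action
are from \cite{NT}. For states the closed form is
\cite[Proposition~4.11]{NT}, where it is the last step of the
computation. What we add is that the character can be evaluated
directly on the Martin kernel, and that a count of quantum dimensions
is enough to do so.

\smallskip

Section~\ref{s1} recalls the standard facts about $SU_q(2)$ that we
need. In Section~\ref{s2} we find the limit of $g_{n+1}/g_n$. This is
deduced in \cite{NT} from the renewal theorem; we prove it directly,
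by the Wiener lemma method of Erd\H os, Feller and Pollard \cite{EFP}.
Section~\ref{s3} contains the proof of the main theorem. In
Section~\ref{s4} we derive the accompanying description of the Poisson
boundary \cite[Theorem~4.2]{NT}. No result of \cite{NT}, and no later
computation of a boundary, is assumed.

\section{Quantum SU(2) and Its Dual}\label{s1}

Our references are \cite{W1,W2}. We keep the conventions of \cite{NT},
except that corepresentations and their basis vectors are labeled by
integer weights. Tensor products of C$^*$-algebras are spatial.

\subsection{Corepresentations and Weights}

Fix a real number $q$ with $0<|q|<1$. Let $A=C(SU_q(2))$ be the
universal unital C$^*$-algebra generated by elements $\alpha,\gamma$
for which
$$
U^1=\begin{pmatrix}\alpha&-q\gamma^*\\ \gamma&\alpha^*\end{pmatrix}
$$
is unitary. In particular, $\gamma$ is normal,
$\alpha\gamma=q\gamma\alpha$ and $\alpha\gamma^*=q\gamma^*\alpha$. The
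monomials $\alpha^k\gamma^{*l}\gamma^m$ and
$\alpha^{*(k+1)}\gamma^{*l}\gamma^m$, $k,l,m\ge0$, form a basis of a
dense $*$-subalgebra $\A$. The comultiplication $\D$ makes $U^1$ a
corepresentation. The counit $\varepsilon$ is bounded, and the Haar
state $\varphi$ is faithful \cite{BMT}.

The irreducible unitary corepresentations are $U^n\in A\otimes B(H_n)$,
$n\ge0$, with $\dim H_n=n+1$. They are self-conjugate, and
$$
H_n\otimes H_m\cong H_{|n-m|}\oplus H_{|n-m|+2}\oplus\dots\oplus H_{n+m}.
$$
We write $p_r$ for the projection onto the summand $H_r$.

Denote by $\hat\A$, $\hat A$ and $M(\hat A)$ the algebraic, $c_0$- and
$\ell^\infty$-direct sums of the algebras $B(H_n)$, and by $I_n$ the
unit of $B(H_n)$. Identities involving unbounded families are read
block by block. Put $W=(U^n)_n$. The dual comultiplication $\hat\D(x)$
acts on each summand $H_r\subset H_n\otimes H_m$ as $x$ does on $H_r$,
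and
$$
(\D\otimes\iota)(W)=W_{13}W_{23},\qquad
(\iota\otimes\hat\D)(W)=W_{12}W_{13}.
$$

The Woronowicz element $\rho$ satisfies $\hat\D(\rho)=\rho\otimes\rho$.
We say that $\xi$ has \emph{weight} $j$ if $\rho\xi=|q|^{-j}\xi$, so
weights add in tensor products. The space $H_n$ has an orthonormal
basis of vectors $\xi^n_j$ of weights $j=n,n-2,\dots,-n$. Let
$u^n_{ij}$ be the corresponding matrix coefficients; thus
$u^1_{11}=\alpha$. The quantum dimensions
$d_n=\Tr(\rho^{\pm1}I_n)$ satisfy $d_n/d_{n+1}\to|q|$.

For $X\in\prod_m C\otimes B(H_m)$, where $C$ is an algebra, we denote
the $m$th component by $X^{(m)}$. The \emph{entries} of $X$ are the
matrix entries of these components. They are elements of $C$.

\subsection{Coactions and Invariant States}

The adjoint coactions on $M(\hat A)$ and on $A$ are
$$
\Phi(x)=W^*(1\otimes x)W,\qquad \hat\Phi(a)=W(a\otimes1)W^*.
$$
The \emph{Podle\'s sphere} $B\subset A$ is the fixed point algebra of
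the circle action $\alpha\mapsto z\alpha$, $\gamma\mapsto z\gamma$,
which multiplies $u^n_{ij}$ by $z^j$. Both $\D$ and $\hat\Phi$ restrict
to coactions on $B$. The monomial basis shows that the dense subalgebra
$\B=B\cap\A$ is generated, as a unital $*$-algebra, by $\alpha\gamma^*$
and $\gamma\gamma^*$.

Consider the states $\phi_n=d_n^{-1}\Tr(\cdot\,\rho^{-1}I_n)$ and
$\phi'_n=d_n^{-1}\Tr(\cdot\,\rho I_n)$. The orthogonality relations say
that
\begin{equation}\label{orth}
(\varphi\otimes\iota)\Phi(x)=\sum_n\phi_n(x)I_n,\qquad
(\varphi\otimes\iota)(W(1\otimes x)W^*)=\sum_n\phi'_n(x)I_n.
\end{equation}
If $T\in B(H_n\otimes H_m)$ is a linear combination of the projections
$p_r$, then $T_{23}$ commutes with $W_{12}W_{13}$, that is,
\begin{equation}\label{slide}
(\Phi\otimes\iota)(T)=W_{13}T_{23}W_{13}^*.
\end{equation}
Applying $\varphi$ to the first leg gives
$I_n\otimes(\phi_n\otimes\iota)(T)=(\iota\otimes\phi'_m)(T)\otimes I_m$.
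Both sides must then equal the scalar $(\phi_n\otimes\phi_m)(T)$. In
particular,
\begin{equation}\label{trace}
(\phi_n\otimes\iota)(p_r)=\frac{d_r}{d_nd_m}I_m,\qquad
(\iota\otimes\phi'_m)(p_r)=\frac{d_r}{d_nd_m}I_n.
\end{equation}

\section{Random Walk on the Center}\label{s2}

For the rest of the paper we fix $\phi=\sum_n\lambda_n\phi_n$, where
$\lambda_n\ge0$ and $\sum_n\lambda_n\le1$. We assume that $\phi$ is
\emph{generating}: every $U^r$ occurs in a tensor product of
corepresentations $U^n$ with $\lambda_n>0$. This forces $\lambda_n>0$
for some odd $n$. We also assume that, for some $\delta\ge0$,
\begin{equation}\label{moment}
\phi(\rho^{-\delta})=1\qquad\text{and}\qquad
\sum_n n|q|^{-n\delta}\lambda_n<\infty.
\end{equation}
The case $\delta=0$ is that of a state with
$\sum_n\lambda_n\dim H_n<\infty$, as in \cite[Theorem~4.1]{NT}. The
case $\delta>0$ is the sub-Markov setting of \cite[Theorem~4.10]{NT}.

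Let $P=(\phi\otimes\iota)\hat\D$, a normal completely positive map on
$M(\hat A)$. Put $G(x)=\sum_{k\ge0}P^k(x)$ whenever the series
converges in every block.

\begin{prop}\label{ratio}
The element $g=G(I_0)$ exists and has the form $\sum_ng_nI_n$, where
$g_n>0$ and
$$
\lim_{n\to\infty}\frac{g_{n+1}}{g_n}=c,\qquad c=|q|^{2+\delta}<1.
$$
\end{prop}

\begin{proof}
Put $s_n(z)=z^n+z^{n-2}+\dots+z^{-n}$, $R=|q|^{-1-\delta}$, and
$$
F(z)=\sum_n\lambda_nd_n^{-1}s_n(z)=\sum_{j\in\mathbb Z}a_jz^j.
$$
Then $a_j=a_{-j}\ge0$ and $a_1>0$. As
$d_n^{-1}s_n(R)=\phi_n(\rho^{-\delta})\le|q|^{-n\delta}$, condition
\eqref{moment} gives $F(R)=1$ and $\sum_j|j|a_jR^{|j|}<\infty$. The
function $F$ is strictly increasing on $[1,R]$, so $|F(z)|<1$ for
$1\le|z|<R$. Since $a_1>0$, we also have $\operatorname{Re}F(z)<1$ for
$|z|=R$, $z\ne R$.

By \eqref{trace},
$(\phi_n\otimes\iota)\hat\D(I_r)=\sum_m\frac{d_r}{d_nd_m}I_m$, with the
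same range of summation as in $s_ns_r=\sum_ms_m$. The substitution
$I_m\mapsto d_ms_m$ therefore turns $P$, on positive central elements,
into multiplication by $F$. Since $F(1)<1$, the numbers $g_n$ are
finite and
\begin{equation}\label{gen}
\sum_nd_ng_ns_n(z)=\sum_{k\ge0}F(z)^k=\frac1{1-F(z)},\qquad |z|=1,
\end{equation}
with absolutely and uniformly convergent series. Each $g_n$ is positive
because $\phi$ is generating.

Let $\mathcal W$ be the Banach algebra of Laurent series $\sum_kb_kz^k$
with norm $\sum_k|b_k|\max(1,R^k)$. Its characters are the evaluations
at the points of the annulus $1\le|z|\le R$. The series
$$
Q(z)=\frac{1-F(z)}{R-z}=\sum_ja_j\frac{R^j-z^j}{R-z}
$$
converges in $\mathcal W$, as the $j$th fraction is a Laurent
polynomial of norm at most $|j|R^{|j|}$. We have
$Q(R)=\sum_{j>0}ja_j(R^{j-1}-R^{-j-1})>0$, so $Q$ has no zeros in the
annulus and is invertible in $\mathcal W$. Write
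$(z-z^{-1})/Q(z)=\sum_kb_kz^k$.

Let $e_k$ be the Fourier coefficients of $(z-z^{-1})/(1-F(z))$ on the
unit circle. They are bounded, they satisfy $Re_k-e_{k-1}=b_k$, and
$e_{n+1}=d_ng_n$ for $n\ge0$ by \eqref{gen}. Telescoping gives
$$
R^{n+2}d_ng_n=\sum_{k\le n+1}b_kR^k\longrightarrow
\frac{R-R^{-1}}{Q(R)}>0.
$$
Hence $g_{n+1}/g_n\to|q|/R=c$.
\end{proof}

\section{Martin Boundary}\label{s3}

The \emph{Martin kernel} is the map $K(x)=G(x)g^{-1}$, $x\in\hat\A$.
(The definition in \cite{NT} uses the conjugate functional
$\check\phi$, which here equals $\phi$.) The \emph{Martin
compactification} $\tilde A_\phi$ is the C$^*$-algebra generated by
$\hat A$ and $K(\hat\A)$, and the \emph{Martin boundary} is
$A_\phi=\tilde A_\phi/\hat A$, with the coactions induced by $\Phi$ and
$\hat\D$. We check in Subsection~\ref{s3.1} that these definitions make
sense.

\begin{thm}[Neshveyev--Tuset]\label{main}
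There is an isomorphism $\beta\colon A_\phi\to B$ such that
$$
\D\beta=(\iota\otimes\beta)\Phi\qquad\text{and}\qquad
\hat\Phi\beta=(\beta\otimes\iota)\hat\D.
$$
\end{thm}

\subsection{Martin Kernel and Canonical Coactions}\label{s3.1}

The $m$th component of $\hat\D(I_0)$ is the rank one projection
$p_0\in B(H_m)\otimes B(H_m)$, say onto the unit vector
$\sum_j\eta_j\otimes\xi^m_j$. The vectors $\eta_j$ span $H_m$, since
$(\iota\otimes\phi'_m)(p_0)$ is invertible by \eqref{trace}. So the
entries $\eta_i\eta_j^*$ of $p_0$ span $B(H_m)$, and the entries of
$\hat\D(I_0)$ span $\hat\A$.

Coassociativity gives $(P^k\otimes\iota)\hat\D(I_0)=\hat\D P^k(I_0)$.
Summing over $k$, we see that $G$ is defined on $\hat\A$ and that
$K(\hat\A)$ is spanned by the entries of
$$
y=(K\otimes\iota)\hat\D(I_0)=\hat\D(g)(g^{-1}\otimes1).
$$
Explicitly,
\begin{equation}\label{y}
y=\sum_r\frac{g_r}{g_n}\,p_r\qquad\text{on }H_n\otimes H_m.
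\end{equation}
Here $|r-n|\le m$, so by Proposition~\ref{ratio} each $y^{(m)}$ is a
positive invertible element of $M(\hat A)\otimes B(H_m)$. Also
$y^{(0)}=1$. Thus $\tilde A_\phi$ is a unital C$^*$-subalgebra of
$M(\hat A)$, and it contains the entries of $y^{-1}$. From
\eqref{slide} and coassociativity we get
\begin{equation}\label{cocycle}
(\Phi\otimes\iota)(y)=W_{13}y_{23}W_{13}^*,\qquad
(\hat\D\otimes\iota)(y)=(\iota\otimes\hat\D)(y)\,(y^{-1}\otimes1).
\end{equation}
For $x\in\hat A$ we have $\Phi(x)\in A\otimes\hat A$, and the entries
of $\hat\D(x)$ lie in $\hat A$. By \eqref{cocycle} the same statements
hold with $\tilde A_\phi$ in place of $\hat A$. Hence $\Phi$ and
$\hat\D$ pass to $A_\phi$.

\subsection{A Character at Infinity}

\begin{lem}\label{weights}
For fixed $m$ and $j$ we have
$\|(1-p_{n+j})(\xi^n_n\otimes\xi^m_j)\|\to0$ as $n\to\infty$.
\end{lem}

\begin{proof}
Let $n\ge m$, let $i$ and $j$ run through the weights of $H_m$, and put
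$t_{ij}=\|p_{n+i}(\xi^n_n\otimes\xi^m_j)\|^2$. Then $\sum_it_{ij}=1$.
For $i<j$ we have $t_{ij}=0$, since the weight $n+j$ does not occur in
$H_{n+i}$. Evaluating the second identity in \eqref{trace} in the
vector state of $\xi^n_n$ gives $\sum_j|q|^{-j}t_{ij}=d_{n+i}/d_n$.
Therefore
$$
\sum_{i>j}(1-|q|^{i-j})\,t_{ij}
=(m+1)-\sum_i|q|^i\frac{d_{n+i}}{d_n}\longrightarrow0,
$$
so $t_{ij}\to0$ for $i>j$.
\end{proof}

Put $D=\rho^{-2-\delta}$. Then $D\xi^m_j=c^j\xi^m_j$ and
$\hat\D(D)=D\otimes D$.

\begin{prop}\label{char}
The formula $\chi(x)=\lim_n(x\xi^n_n,\xi^n_n)$ defines a character of
$\tilde A_\phi$. It vanishes on $\hat A$, and $(\chi\otimes\iota)(y)=D$.
\end{prop}

\begin{proof}
Consider those $x\in M(\hat A)$ for which there is a scalar $\chi(x)$
with $\|x\xi^n_n-\chi(x)\xi^n_n\|\to0$. They form a closed subalgebra
on which $\chi$ is multiplicative. It contains $\hat A$, where
$\chi=0$. By \eqref{y}, Proposition~\ref{ratio} and
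Lemma~\ref{weights},
$$
\|y(\xi^n_n\otimes\xi^m_j)-c^j\,\xi^n_n\otimes\xi^m_j\|\to0.
$$
So the subalgebra also contains the entries $y^{(m)}_{ij}$, and
$\chi(y^{(m)}_{ij})=\delta_{ij}c^j$. As these entries form a
self-adjoint set, it contains $\tilde A_\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Regard $\chi$ as a character of $A_\phi$, and define a unital
$*$-homomorphism
$$
\beta=(\iota\otimes\chi)\Phi\colon A_\phi\to A.
$$
We use the same letter for its lift to $\tilde A_\phi$. The first
identity in \eqref{cocycle} gives
\begin{equation}\label{Y}
Y:=(\beta\otimes\iota)(y)=W(1\otimes D)W^*.
\end{equation}

\emph{Equivariance.} The equality $\D\beta=(\iota\otimes\beta)\Phi$
follows from $(\D\otimes\iota)\Phi=(\iota\otimes\Phi)\Phi$. Next, since
$(\iota\otimes\hat\D)(W)=W_{12}W_{13}$ and $\hat\D(D)=D\otimes D$, we
have
\begin{equation}\label{DY}
(\iota\otimes\hat\D)(Y)=W_{12}Y_{13}(1\otimes D\otimes1)W_{12}^*
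=(\hat\Phi\otimes\iota)(Y)\,(Y\otimes1).
\end{equation}
Comparison with the second identity in \eqref{cocycle} shows that the
homomorphisms $\hat\Phi\beta$ and $(\beta\otimes\iota)\hat\D$ agree on
the entries of $y$. These generate $A_\phi$.

\emph{Image.} The entries $\sum_lc^lu^m_{il}(u^m_{jl})^*$ of $Y$ are
fixed by the circle action, so $\beta(A_\phi)\subset B$. On the other
hand,
$$
Y^{(1)}=c^{-1}1+(c-c^{-1})
\begin{pmatrix}\alpha\alpha^*&\alpha\gamma^*\\
\gamma\alpha^*&\gamma\gamma^*\end{pmatrix}.
$$
As $c\ne c^{-1}$, the image contains the generators $\alpha\gamma^*$
and $\gamma\gamma^*$ of $B$.

\emph{Injectivity.} Let $x\in A_\phi$ be positive with $\beta(x)=0$,
and let $\tilde x\in\tilde A_\phi$ be a lift. By \eqref{orth}, the
element $(\varphi\otimes\iota)\Phi(\tilde x)$ of $\tilde A_\phi$ equals
$\sum_n\phi_n(\tilde x)I_n$. Applying $\chi$ to it we find that
$\lim_n\phi_n(\tilde x)=\varphi(\beta(x))=0$. So this element lies in
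$\hat A$, which means that $(\varphi\otimes\iota)\Phi(x)=0$ in
$A_\phi$. Since $\varphi$ is faithful, $\Phi(x)=0$, and hence
$x=(\varepsilon\otimes\iota)\Phi(x)=0$.
\end{proof}

\subsection{Range of the Martin Kernel}

The main theorem is now proved. Formula \eqref{Y} also yields the
refinements in \cite[Theorem~4.10]{NT}. Let
$\hat\psi=\sum_nd_n^2\phi_n$ be the right Haar weight.

\begin{prop}\label{range}
We have $\beta K=(\iota\otimes\hat\psi(\cdot\,D^{-1}))\Phi$ on
$\hat\A$, and $\beta K(\hat\A)=\B$. In particular, $K$ has dense range
in $A_\phi$, and $\beta K$ is the same for all states $\phi$ satisfying
our assumptions.
\end{prop}

\begin{proof}
By \eqref{trace} we have $(\hat\psi\otimes\iota)\hat\D(I_0)=1$, and
$\hat\D(I_0)(D^{-1}\otimes1)=\hat\D(I_0)(1\otimes D)$ because
$I_0D=I_0$. So by \eqref{slide} the map
$(\iota\otimes\hat\psi(\cdot\,D^{-1}))\Phi$ sends the entries of
$\hat\D(I_0)$ to the corresponding entries of $Y$. The same is true of
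$\beta K$, which proves the formula.

The space $L=\beta K(\hat\A)\subset\B$ is spanned by the entries of
$Y$, so it contains $1$ and is a left subcomodule of $\A$. By
\eqref{DY}, if $b\in L$, then the entries of $U^1(b\otimes D)(U^1)^*$
lie in $L$. For $b=\alpha^m\gamma^{*m}$ the upper right entry is
$$
c\,\alpha b\gamma^*-qc^{-1}\gamma^*b\alpha
=(c-c^{-1}q^{-2m})\,\alpha^{m+1}\gamma^{*(m+1)}.
$$
The coefficient is nonzero as $c<1$, so $\alpha^m\gamma^{*m}\in L$ for
all $m$.

Now $\B$ is the sum of the irreducible comodules
$\B_m=\operatorname{span}\{u^{2m}_{i0}\}_i$. Up to a scalar,
$\alpha^m\gamma^{*m}$ is a coefficient of the $2m$th tensor power of
$U^1$, in the row of the vector $(\xi^1_1)^{\otimes2m}$. This vector
has weight $2m$, so it lies in the summand $H_{2m}$. Thus
$\alpha^m\gamma^{*m}$ is a nonzero element of $L\cap\B_m$, and
$\B_m\subset L$.
\end{proof}

\begin{rem}
Let $p\in M(\hat A)\otimes B(H_1)$ be the projection equal to $p_{n+1}$
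on $H_n\otimes H_1$. Modulo $\hat A$ we have $y^{(1)}=cp+c^{-1}(1-p)$.
The proof of Theorem~\ref{main} therefore shows that $\tilde A_\phi$ is
generated by $1$, $\hat A$ and the entries of $p$, whatever $\phi$ is.

Although we do not need this, for $q>0$ it is the algebra called $\Psi$
in \cite{NT}. In terms of the generators $e,f,k$ of
$U_q(\mathfrak{su}_2)$ used there, $\Psi$ is generated by $\hat A$ and
$C^{-1}V$. Here $C=fe+(qk^2+q^{-1}k^{-2})/(q-q^{-1})^2$ acts on $H_n$
as $(q^{n+1}+q^{-n-1})/(q-q^{-1})^2$, and
$V=\operatorname{span}\{C,fk,ke,k^2\}$. The expansion
$$
\hat\D(C)=C\otimes k^{-2}+fk\otimes k^{-1}e+ke\otimes fk^{-1}
+k^2\otimes\Bigl(C-\frac{q+q^{-1}}{(q-q^{-1})^2}k^{-2}\Bigr)
$$
shows that $C^{-1}V$ is spanned by the entries of
$(\hat\D(C)(C^{-1}\otimes1))^{(1)}$. Modulo $\hat A$ this matrix is
$q^{-1}p+q(1-p)$, so $\Psi=\tilde A_\phi$.
\end{rem}

\section{Poisson Boundary}\label{s4}

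In this section $\phi$ is a state, so $\delta=0$. The \emph{Poisson
boundary} is the operator system
$H^\infty=\{h\in M(\hat A):P(h)=h\}$. It is a von Neumann algebra under
the Choi--Effros product, and its coactions are the restrictions of
$\Phi$ and $\hat\D$ \cite{I}. If $x$ or $z$ lies in $\hat\A$, put
$$
(x,z)_{\hat\psi}=\sum_nd_n\Tr(x\rho^{-1/2}z^*\rho^{-1/2}I_n).
$$
A positive functional $\omega$ on $A_\phi$ \emph{represents} $h$ if
$\omega K=(\cdot,h)_{\hat\psi}$ on $\hat\A$.

Write $\rho_j=|q|^{-j}$. The modular group of $\varphi$ is given by
$\sigma_t(u^n_{jk})=(\rho_j\rho_k)^{it}u^n_{jk}$, and it preserves $B$.
Thus $\nu=\varphi\beta$ is a KMS state, and $\beta$ identifies
$\pi_\nu(A_\phi)''$ with the weak closure $N$ of $B$ in
$\pi_\varphi(A)''$. For $a,b\in N$ put
$(a,b)_\varphi=(aJb\xi_\varphi,\xi_\varphi)$, where $J$ is the modular
conjugation. For $a\in\B$ this equals $\varphi(\sigma_{i/2}(a)b^*)$.
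The form is nondegenerate, and by the commutant Radon--Nikodym theorem
every functional on $B$ between $0$ and $\varphi$ is
$(\cdot,b)_\varphi$ for some $b\in N$ with $0\le b\le1$.

\begin{thm}\label{poisson}
The state $\nu$ is the only state on $A_\phi$ representing the unit.
The map $\Theta=(\varphi\otimes\iota)\hat\Phi$ on $N$ is dual to the
Martin kernel, that is,
\begin{equation}\label{dual}
(\beta K(x),b)_\varphi=(x,\Theta(b))_{\hat\psi}\qquad
\text{for }x\in\hat\A,\ b\in N.
\end{equation}
It is an isomorphism of $N$ onto $H^\infty$ intertwining both pairs of
coactions.
\end{thm}

Surjectivity rests on the following case of the representation theorem
of \cite{NT}. As there, the proof combines the symmetry of $P$ with
classical balayage, which we carry out by a single monotone iteration.

\begin{lem}\label{rep}
Every positive $h\in H^\infty$ is represented by a positive functional
on $A_\phi$.
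\end{lem}

\begin{proof}
The left Haar weight $\hat\varphi=\sum_nd_n^2\phi'_n$ is strongly
invariant \cite{KV}: for $x,z\in\hat\A$,
$$
(\iota\otimes\hat\varphi)((1\otimes z)\hat\D(x))
=\hat S\bigl((\iota\otimes\hat\varphi)(\hat\D(z)(1\otimes x))\bigr).
$$
The antipode $\hat S$ is an antiautomorphism of each $B(H_n)$ with
$\hat S(\rho)=\rho^{-1}$, so $\phi_n\hat S=\phi'_n$. Put
$z^\sharp=\rho^{-3/2}z^*\rho^{-1/2}$ and
$P_n=(\phi_n\otimes\iota)\hat\D$. Since $\rho$ is group-like,
$(\phi'_n\otimes\iota)\hat\D(z^\sharp)=P_n(z)^\sharp$. Hence
$$
(P_n(x),z)_{\hat\psi}=\hat\varphi(z^\sharp P_n(x))
=\hat\varphi(P_n(z)^\sharp x)=(x,P_n(z))_{\hat\psi}.
$$
Each $P^k$ is a countable convex combination of the $P_n$, so also
$(G(x),z)_{\hat\psi}=(x,G(z))_{\hat\psi}$.

Fix $r$ and let $e=I_0+\dots+I_r$. Define $x_0=0$ and
$x_{k+1}=eh+(1-e)P(x_k)$. By induction this sequence increases and is
dominated both by $h$ and by $G(eh)=K(eh)g\in M(\hat A)$. Its limit
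$h_r$ satisfies $h_r=eh+(1-e)P(h_r)$, so
$$
f_r:=h_r-P(h_r)=eP(h-h_r)
$$
is a positive element of $\hat\A$. Since
$P^k(h_r)\le\sum_{l\ge k}P^l(eh)\to0$ in every block, we have
$h_r=G(f_r)$.

The positive functionals $\omega_r=(\cdot\,g,f_r)_{\hat\psi}$ on
$\tilde A_\phi$ thus satisfy
$$
\omega_rK(x)=(G(x),f_r)_{\hat\psi}=(x,h_r)_{\hat\psi}.
$$
Taking $x=I_0$ shows that they all have norm $(I_0,h)_{\hat\psi}$. As
$r\to\infty$ we have $h_r\to h$ $\sigma$-weakly, so $f_r\to0$ in every
block. Any weak$^*$ cluster point of $(\omega_r)_r$ therefore vanishes
on $\hat A$ and represents $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poisson}]
For a matrix unit $m_{jk}\in B(H_n)$, Proposition~\ref{range} gives
$\beta K(m_{jk})=d_n\sum_l\rho_l(u^n_{jl})^*u^n_{kl}$. By the KMS
condition (compare \cite[Section~2]{INT}),
\begin{align*}
(\beta K(m_{jk}),b)_\varphi
&=d_n(\rho_j/\rho_k)^{1/2}\sum_l\rho_l\,
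  \varphi\bigl((u^n_{jl})^*u^n_{kl}b^*\bigr)\\
&=d_n(\rho_j\rho_k)^{-1/2}\sum_l
  \varphi\bigl(u^n_{kl}b^*(u^n_{jl})^*\bigr)
=(m_{jk},\Theta(b))_{\hat\psi}.
\end{align*}
This is \eqref{dual}. For $b=1$ it says that $\nu$ represents the unit.
Since $K$ has dense range, no other functional does, and $\Theta$ is
injective.

We have $\hat\D\Theta=(\Theta\otimes\iota)\hat\Phi$ because $\hat\Phi$
is a coaction. Invariance of $\varphi$ and
$(\D\otimes\iota)(W)=W_{13}W_{23}$ give
$$
1\otimes\Theta(b)
=(\iota\otimes\varphi\otimes\iota)(\D\otimes\iota)\hat\Phi(b)
=W\,(\iota\otimes\Theta)\D(b)\,W^*,
$$
that is, $\Phi\Theta=(\iota\otimes\Theta)\D$. Applying
$\varphi\otimes\iota$ and \eqref{orth}, we get $\phi_n\Theta=\varphi$
for all $n$. Hence $P\Theta=(\phi\Theta\otimes\iota)\hat\Phi=\Theta$,
and $\Theta$ maps into $H^\infty$.

We conclude as in \cite[Proposition~3.12]{NT}. Let $h\in H^\infty$,
$0\le h\le1$. By Lemma~\ref{rep}, the elements $h$ and $1-h$ are
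represented by positive functionals. Their sum represents the unit, so
it is $\nu$. The first functional is then $(\beta(\cdot),b)_\varphi$
with $0\le b\le1$, and \eqref{dual} gives $\Theta(b)=h$. Thus $\Theta$
is a unital completely positive bijection with positive inverse.
Kadison's inequality for $\Theta$ and $\Theta^{-1}$ shows that
$\Theta(b^2)=\Theta(b)^2$ in the algebra $H^\infty$ for self-adjoint
$b$. Every such $b$ therefore lies in the multiplicative domain of
$\Theta$ \cite{C}, and $\Theta$ is a $*$-isomorphism.
\end{proof}

\end{document}
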